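# Decomposition of π-Fronts in All Even Resonances of Forced Oscillatory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillatory medium locked in the $2n$:1 resonance has $2n$ uniform phase states. Elphick, Hagberg and Meron found that in the 4:1 resonance a stationary $\pi$-front breaks into two traveling $\pi/2$-fronts when the forcing is weakened. They conjectured that in the $2n$:1 resonance it breaks into $n$ traveling $\pi/n$-fronts. We prove this for every $n$, for amplitude equations with polynomial saturation and weak nongradient terms, and we find the threshold exactly. Decomposition takes place when the phase of a locked state relaxes more slowly than its amplitude. In that range the gradient equation has no bound state of $\pi/n$-fronts at any separation, and the emitted fronts move apart logarithmically in time. In the opposite range a bound state has lower energy than $n$ free fronts. The continuous family of bound states found at the 4:1 threshold is absent in all higher resonances.

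## I. Introduction

An extended oscillatory system forced at about $2n$ times its natural frequency can lock into any of $2n$ uniform states, whose phases differ by multiples of $\pi/n$. Its patterns are built from fronts between these states. For $n=1$ the basic front instability is the Ising–Bloch bifurcation [1]. For $n=2$, Elphick, Hagberg and Meron [2,3] found a different one, in which a $\pi$-front splits into two $\pi/2$-fronts. Four-phase patterns were later observed in a forced chemical reaction [4]. The analysis of Refs. [2,3] is an expansion about one forcing strength, at which the amplitude equation separates into two scalar equations. It does not extend to $n\ge3$. For those resonances the splitting into $n$ fronts was conjectured on the basis of simulations at 6:1 and 8:1.

The same stationary problem describes $Z_N$ domain walls in field theory, where walls between nonadjacent vacua are known to be unstable at weak anisotropy [5]. For general multiwell potentials, a strict triangle inequality between front energies guarantees that a connection exists [6], and nonexistence has been shown for special potentials [7]. Solutions of gradient systems generically relax to chains of stationary fronts [8], but that theory does not identify the fronts. Finally, the slowest tail is known to fix the sign of the interaction between distant fronts [9,10]. None of these results excludes bound states at moderate separation, into which an unstable $\pi$-front could settle. Excluding them is the main step of this paper.

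We put $N=2n\ge4$ and $\delta=\pi/N$, and study the amplitude equation

$$B_t=(1+i\epsilon\alpha)B_{xx}+B-f(|B|)B+\gamma {B^*}^{N-1}+\epsilon H(B),\tag{1}$$

$$f(r)=\sum_{j=1}^{n-1}\mu_jr^{2j},\qquad \mu_j\ge0,\quad f\not\equiv0 .$$

Here $\gamma>0$ is the forcing strength, and $H$ is any smooth function with $H(e^{2i\delta}B)=e^{2i\delta}H(B)$. The usual nongradient terms are $H=i(\nu+\beta f)B$. Up to a rescaling of $x$, Eqn. (1) includes the models simulated in Ref. [3].

For $\epsilon=0$ the phase states are $P_m=\lambda e^{2im\delta}$, where $\lambda$ is the smallest positive root of $f(\lambda)-\gamma\lambda^{N-2}=1$. We assume that this root exists and is simple. The relaxation rates of the amplitude and of the phase are

$$\kappa_r^2=\lambda f'(\lambda)-(N-2)\gamma\lambda^{N-2},\qquad \kappa_\theta^2=N\gamma\lambda^{N-2}.$$

As $\gamma$ grows, $\lambda$ and $\kappa_\theta^2=N(f-1)$ increase, while $\kappa_r^2=N-2-\sum_j(N-2-2j)\mu_j\lambda^{2j}$ does not. The rates are therefore equal at a single value $\gamma_c$, given by

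$$f(\lambda_c)-\frac{\lambda_cf'(\lambda_c)}{2(N-1)}=1,\qquad \gamma_c=\frac{f(\lambda_c)-1}{\lambda_c^{N-2}}.\tag{2}$$

In particular,

$$\gamma_c=\frac{n-1}{2n-1}\ \ \text{for } f=r^{2n-2},\qquad \gamma_c=\frac{(2n-2)^{n-2}}{(2n-1)^{n-1}}\ \ \text{for } f=r^2 .$$

Both formulas give the known value $1/3$ at $n=2$.

Let $I(x)$ be the real (Ising) $\pi$-front from $\lambda$ to $-\lambda$. Let $\Gamma_j$ be a $\pi/n$-front from $P_{j-1}$ to $P_j$, centered at $x_j$. We say that a solution *decomposes* if it, or its mirror image $-B(-x,t)$, approaches in $H^1$ a chain

$$\mathcal B=P_0+\sum_{j=1}^n(\Gamma_j-P_{j-1})\tag{3}$$

in which all gaps $\ell_j=x_{j+1}-x_j$ tend to infinity. The $n$ lines through the origin at angles $\delta,3\delta,\dots,(N-1)\delta$ will be called *ridge lines*. Our results are the following.

**(A)** *Let $\epsilon=0$ and $\gamma<\gamma_c$, or $\gamma=\gamma_c$ and $n\ge3$. A stationary front that crosses each ridge line at most once is an Ising front or a $\pi/n$-front. The $\pi/n$-front is unique up to symmetries and is linearly stable.*

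**(B)** *Let $\epsilon=0$ and $\gamma<\gamma_c$. Every solution starting $H^1$-close to $I$ either returns to the translates of $I$ or decomposes. It decomposes if its energy is below that of $I$, or if $\operatorname{Im}B$ has one sign and is not identically zero.*

**(C)** *Let $\gamma<\gamma_c$ and let $|\epsilon|$ be small. The $\pi$-front persists, remains stationary, and has exactly one unstable eigenvalue. Solutions on both branches of its unstable manifold decompose, as do all solutions starting close enough to any point of these branches. The $n$ fronts travel at a common asymptotic velocity, which is opposite for the two branches. Their gaps are of order $\ln t$.*

**(D)** *Let $\epsilon=0$ and $\gamma>\gamma_c$. Any two phase states are joined by a single front of minimal energy. The minimal $\pi$-front has less energy than $n$ free $\pi/n$-fronts, so its small perturbations do not decompose.*

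Statement (C) is the conjectured instability, and (D) shows that the threshold in (A) is sharp.

## II. Front solutions

Throughout this section $\epsilon=0$. We write $B=a+ib=re^{i\theta}$. Equation (1) is then the gradient flow of $E=\int(\frac12|B_x|^2+W)\,dx$, with

$$W=F(r)-\frac{\gamma}{N}r^N\cos N\theta,\qquad F'=r(f-1),\qquad W(P_m)=0 .$$

Let $w(r)$ be the value of $W$ at $\theta=0$. Then $W\ge w$, $W_r\ge w'$, and $w'<0$ on $(0,\lambda)$. Fix $\lambda'>\lambda$ with $w'>0$ on $(\lambda,\lambda']$. The disk $r\le\lambda'$ is invariant under the flow, and we work inside it. There $W$ vanishes only at the phase states.

A *front* is a nonconstant stationary solution that tends to phase states as $x\to\pm\infty$. With $L=r^2\theta'$ it satisfies

$$B''=\nabla W,\qquad |B'|^2=2W,\qquad L'=W_\theta=\gamma r^N\sin N\theta .\tag{4}$$

Since $r''=r\theta'^2+W_r\ge w'(r)$, the strong maximum principle gives $r<\lambda$.

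The potential is symmetric about every ray $\theta=j\delta$. We call these *valley rays* for even $j$ and *ridge rays* for odd $j$. By this symmetry, $z_j=\operatorname{Im}(e^{-ij\delta}B)$ obeys a scalar linear equation

$$\partial_tz_j=\partial_x^2z_j+c_j(B)z_j\tag{5}$$

with a bounded coefficient. Hence a front either lies in a symmetry line or meets it only transversally.

The anisotropic part of the Hessian of $W$ is

$$T\equiv W_{aa}-W_{bb}+2iW_{ab}=h\,e^{2i\theta}-k\,e^{-i(N-2)\theta},$$

where $h=rf'(r)$ and $k=2(N-1)\gamma r^{N-2}$. Note that $h(\lambda)-k(\lambda)=\kappa_r^2-\kappa_\theta^2$ and that $h/k$ is nonincreasing in $r$. Thus $\gamma\le\gamma_c$ implies $h\ge k$ on $(0,\lambda]$, with strict inequality if $\gamma<\gamma_c$.

### A. The π-front

Real and imaginary perturbations of $I$ are governed by $\mathcal H_\parallel=-\partial_x^2+W_{aa}$ and $\mathcal H_\perp=-\partial_x^2+W_{bb}$. The first operator is nonnegative, with kernel spanned by $I'$. For the second,

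$$\langle\mathcal H_\perp I',I'\rangle=-\int(h-k)I'^2dx,\qquad \mathcal H_\perp I=N\gamma I^{N-1}.\tag{6}$$

The first relation gives a negative eigenvalue when $\gamma<\gamma_c$. The second shows that $|I|$ is a positive supersolution on each half-line, so $\mathcal H_\perp$ is positive on odd functions. A second eigenfunction would be odd. Hence $\mathcal H_\perp$ has no kernel and exactly one negative eigenvalue $-\sigma$, with an even eigenfunction $\varphi>0$.

### B. Orbits in a wedge

For the rest of this section we assume the hypothesis of (A). Let $C$ be the wedge $0\le\theta\le\delta$, $r\le\lambda$, and put $\chi=\delta-\theta$. In the interior of $C$,

$$\begin{aligned}\operatorname{Re}T&=h\cos2\theta-k\cos(N-2)\theta>0,\\ \operatorname{Im}T&=h\sin2\theta+k\sin(N-2)\theta>0,\\ \operatorname{Re}(e^{-2i\delta}T)&=h\cos2\chi+k\cos(N-2)\chi>0 .\end{aligned}\tag{7}$$

These follow from $h\ge k$, $2\theta\le(N-2)\theta<\pi$ and $(N-2)\chi<\pi-2\chi$. In the excluded case $n=2$, $\gamma=\gamma_c$, the first expression vanishes identically. We also have

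$$\begin{aligned}r\partial_rW_a-W_a&=r\left[h\cos\theta-(N-2)\gamma r^{N-2}\cos(N-1)\theta\right]\ge0,\\ r\partial_rW_b-W_b&=r\left[h\sin\theta+(N-2)\gamma r^{N-2}\sin(N-1)\theta\right]\ge0 .\end{aligned}\tag{8}$$

An *arc* is a piece of a solution of (4) that crosses $C$ with $L>0$. It is a graph $r=R(\theta)$. We write $u=a+b$.

**Lemma 1.** *Along an arc:*

(i) *if $a'$ and $a''$ are positive at some point, they remain positive;*

(ii) *if $u'$ and $u''$ are negative at some point, they remain negative;*

(iii) *if the arc leaves the ray $\theta=0$ at $r<\lambda$ with $r'<0$, then $a'<0$ throughout.*

*Proof.* Write $B'=(a'/a)B+(L/a)i$ and differentiate $a''=W_a$. By (7) and (8), $a'''\ge a'a''/a$ while $a'\ge0$. So $a''/a$ is nondecreasing, which gives (i). Similarly, $B'=(u'/u)B+(L/u)(i-1)$ and $(\partial_b-\partial_a)(W_a+W_b)=-\operatorname{Re}T$. So $u''/u$ is nonincreasing while $u'\le0$, which gives (ii).

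For (iii), suppose $u\le\lambda$. The segment from $(a,b)$ to $(u,0)$ lies in $C$, and $\operatorname{Re}T\ge0$ on it gives

$$u''=W_a+W_b\le w'(u).$$

Thus $u$ is concave, and $\frac12u'^2-w(u)$ cannot increase while $u'>0$. Initially this quantity equals $a'b'<0$. Since $w(\lambda)=0$, $u$ never reaches $\lambda$. Therefore

$$W_a+W_b=(\cos\theta+\sin\theta)W_r+(\cos\theta-\sin\theta)W_\theta/r<0 .$$

As $W_\theta\ge0$, this forces $W_r<0$. Hence $a''=W_r\cos\theta-W_\theta\sin\theta/r<0$, and $a'$ stays negative. ∎

To compare two arcs we introduce

$$p=rr'\theta',\qquad q=r^2\theta'^2,\qquad Z=p+iq-\frac\gamma Nr^N\sin N\theta .$$

On both sides of the wedge $\operatorname{Re}Z=p$, and $Z\to0$ at a phase state. Equations (4) give

$$\frac{dq}{d\theta}=-2p+2W_\theta,\qquad \frac{dp}{d\theta}=2q+rW_r-2W+\frac{W_\theta}{R}\frac{dR}{d\theta}.$$

These combine into

$$\frac{d}{d\theta}\left(e^{2i\theta}Z\right)=e^{2i\theta}(rF'-2F)-2\gamma\left(1-\frac1N\right)r^Ne^{-i(N-2)\theta}.$$

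The right side depends on position only, and its $r$-derivative is $rT$. For two arcs $R^\pm$, with $\Delta Z=Z^+-Z^-$, we obtain

$$\frac{d}{d\theta}\left(e^{2i\theta}\Delta Z\right)=\int_{R^-}^{R^+}T\,r\,dr .\tag{9}$$

Let $\omega=\arg B'$ and $\psi=\omega-\theta\in(0,\pi)$. Then $p+iq=iW(1-e^{2i\psi})$. At a point common to both arcs, therefore,

$$e^{2i\theta}\Delta Z=2W\sin(\omega^+-\omega^-)\,e^{i(\omega^++\omega^-)} .\tag{10}$$

**Lemma 2.** *Let two arcs meet on one side of $C$ with equal values of $q$ and opposite nonzero values of $p$. If they also meet inside $C$, then both have $a'>0$ at the interior meeting point nearest in $\theta$ to that side.*

*Proof.* Let that point have angle $\theta_*$, and let $R^+$ be the outer arc between the two meetings. Put $s=1$ if the side is $\theta=0$, and $s=-1$ if it is $\theta=\delta$.

The arcs are not tangent at $\theta_*$, by uniqueness for (4). Since $dR/d\theta=R\cot\psi$, we have $s(\psi^+-\psi^-)>0$ there. The values of $L^2$ agree on the side, and $dL^2/d\theta=2\gamma R^{N+2}\sin N\theta$. Hence $s(\sin\psi^+-\sin\psi^-)>0$ at $\theta_*$. The two inequalities give $\psi^++\psi^-<\pi$, so $0<\omega^++\omega^-<3\pi/2$.

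On the side, $\Delta Z$ is real and has the sign of $s$. Integrating the real part of (9) and using (7), we find $s\operatorname{Re}(e^{2i\theta}\Delta Z)>0$ at $\theta_*$. By (10), $\cos(\omega^++\omega^-)>0$. Thus $\omega^++\omega^-<\pi/2$, and both arcs have $a'>0$. ∎

### C. Absence of bound states

Consider a front that crosses each ridge line at most once. If it lies in a symmetry line, it is an Ising front. Suppose it does not.

*The phase is monotone.* Near a phase state the coefficient in (5) is negative, so each tail of the front stays in one of the $2N$ open wedges between symmetry rays. In each wedge $L'$ has the sign of the direction from the valley ray to the ridge ray. Suppose the front enters a wedge through the valley ray, or from a phase state, or from the origin. Then $|L|$ grows until it leaves through the ridge ray. The same holds backward in $x$.

The front cannot pass through the origin, since it would cross every ridge line there and then cross one of them again. Nor can it enter and leave a wedge through the same ridge ray. Hence $L$ never vanishes. After applying a symmetry, $\theta$ increases from $0$ to $2M\delta$, with $1\le M\le n$.

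*Folding.* Map the piece $j\delta\le\theta\le(j+1)\delta$ into $C$. For even $j$ use a rotation, and for odd $j$ use a reflection together with $x\to-x$. This produces arcs $R_0,\dots,R_{2M-1}$.

Let $y_j$ be the value of $-p$ on the original front at $\theta=j\delta$, so that $y_0=y_{2M}=0$. The arcs $R_{j-1}$ and $R_j$ meet on the side $\theta=\delta$ for odd $j$, and on the side $\theta=0$ for even $j$. There they have equal $q$ and opposite $p$. Near that point $R_{j-1}-R_j$ has the sign of $y_j$.

Apply (9) with $R^+=R_{j-1}$ and $R^-=R_j$. For odd $j$ we have $\Delta Z(\delta)=-2y_j$ and $\operatorname{Re}\Delta Z(0)=-y_{j-1}-y_{j+1}$. For even $j$ we have $\Delta Z(0)=2y_j$ and $\operatorname{Re}\Delta Z(\delta)=y_{j-1}+y_{j+1}$. In both cases

$$y_{j+1}+y_{j-1}-2\cos(2\delta)\,y_j=\int_0^\delta\!\!\int_{R_j}^{R_{j-1}}T_j\,r\,dr\,d\theta\equiv S_j,\tag{11}$$

where $T_j=\operatorname{Re}T$ for odd $j$ and $T_j=\operatorname{Re}(e^{-2i\delta}T)$ for even $j$. By (7), $T_j>0$.

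*Consecutive arcs do not cross.* We claim that $R_{j-1}$ and $R_j$ do not meet inside $C$ in the following two cases, so that $S_j$ has the strict sign of $y_j$.

- Let $j\ge2$ and $y_{j-1},y_j>0$. The arc with even index leaves the valley ray with $r'<0$. It has $a'<0$ by Lemma 1(iii), and Lemma 2 excludes a meeting.
- Let $j=1$ and $y_1\ne0$. At a meeting point $X$ as in Lemma 2, both arcs have $a'>0$. On $R_0$ we have $a'\to0$ as $x\to-\infty$, so $a'$ and $a''$ are both positive at some earlier point. Lemma 1(i) gives $W_a(X)>0$. Applied now to the outer arc, it keeps $a'>0$ up to the ridge ray. But the outer arc arrives there with $r'<0$, and hence with $a'<0$.

*Conclusion.* If $y_1=0$, the front meets the first ridge ray at a right angle. It is then symmetric about that ray, and $M=1$.

Suppose $y_1\ne0$. If $M=1$, Eqn. (11) reads $-2\cos(2\delta)y_1=S_1$, which contradicts the sign of $S_1$. So $M\ge2$. If $y_1<0$, the claim gives $R_1(0)\ge R_0(0)=\lambda$, which contradicts $r<\lambda$. So $y_1>0$.

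Now put $s_j=\sin2j\delta$ and $D_j=y_{j+1}s_j-y_js_{j+1}$. Equation (11) gives

$$D_0=0,\qquad D_j-D_{j-1}=s_jS_j .$$

For $1\le j\le M-1$ we have $s_j>0$ and $s_{j+1}\ge0$, because $M\le n$. If $y_1,\dots,y_j$ are positive, then so are $S_1,\dots,S_j$. Then $D_j>0$, and hence $y_{j+1}>0$. By induction $y_M>0$, that is, $r'<0$ on the middle ray $\theta=M\delta$.

The same argument applies to the front reflected in the middle ray with $x$ reversed. It gives $r'>0$ at the same point, a contradiction. The front is therefore a $\pi/n$-front, symmetric about its ridge ray.

### D. The π/n-front

Let $\Gamma$ be such a front from $P_0$ to $P_1$. Its existence will follow in Section III A, where it arises as a limit. On the ridge ray it has $a'<0$ and $u'\ge0$, and both derivatives vanish at $x=-\infty$. Lemma 1(i) and (ii) then give $a'\le0\le u'$ on its first half. Equivalently,

$$\pi/2\le\omega\le3\pi/4 .\tag{12}$$

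*Uniqueness.* Two different such fronts have different radii on the ridge ray, say $R^+(\delta)>R^-(\delta)$, and $\operatorname{Re}\Delta Z(\delta)=0$. Let $(\theta_*,\delta]$ be the maximal interval on which $R^+>R^-$. By (7) and (9),

$$\operatorname{Re}\left(e^{2i(\theta_*-\delta)}\Delta Z(\theta_*)\right)<0 .$$

If $\theta_*=0$ the left side vanishes. Otherwise it equals $2W\sin(\omega^+-\omega^-)\cos(\omega^++\omega^--2\delta)$. This is nonnegative, by $\omega^+\le\omega^-$ and (12). Both cases are contradictory.

*Stability.* Let $U$ and $V$ be the components of $B$ along $e^{i(\delta+\pi/4)}$ and $e^{i(\delta+3\pi/4)}$. For $n=2$ these are essentially the variables of Ref. [3]. By (12) and symmetry, $U',V'\ge0$ along $\Gamma$. By (7), $W_{UV}=-\frac12\operatorname{Re}(e^{-2i\delta}T)<0$ there. The strong maximum principle, applied to the differentiated equation, gives $U',V'>0$.

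For $v=(\zeta_1U',\zeta_2V')$, the second variation of the energy is

$$\int\left[U'^2\zeta_1'^2+V'^2\zeta_2'^2-W_{UV}U'V'(\zeta_1-\zeta_2)^2\right]dx .$$

It is nonnegative and vanishes only on multiples of $\Gamma'$. The essential spectrum starts at $\kappa_\theta^2>0$, so there is a spectral gap. This proves (A).

*Tails.* Let $\gamma<\gamma_c$ and write $\kappa=\kappa_\theta<\kappa_r$. The component $b>0$ solves $b''=(W_b/b)\,b$, whose coefficient tends exponentially to $\kappa^2$. The difference $a-\lambda$ decays at any rate below $\min(\kappa_r,2\kappa)$. Hence, for some $A>0$ and $0<\eta\le1/4$,

$$\Gamma=P_0+iAe^{\kappa x}+O\left(e^{(1+4\eta)\kappa x}\right),\qquad x\to-\infty.\tag{13}$$

The other tail follows by symmetry.

## III. The π-front instability

### A. Gradient system

Let $\gamma<\gamma_c$. We treat all data $B_0$ with $B_0-I\in H^1$ and $|B_0|\le\lambda'$ for which each of $z_1,z_3,\dots,z_{N-1}$ changes sign once. The data need not be close to $I$. A small $H^1$ perturbation of $I$ is $C^1$-small after unit time, so it then belongs to this class.

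By Sturm's theorem [11], the number of sign changes of a bounded solution of (5) cannot increase. Thus at all times each of these $z_j$ changes sign once, from negative to positive.

We have $\dot E=-\|B_t\|^2$ and $E\ge0$, where $\|\cdot\|$ is the $L^2$ norm. Also $\frac{d}{dt}\|B_t\|^2\le C\|B_t\|^2$. Hence $\|B_t\|\to0$, and parabolic estimates give $B_t\to0$ uniformly.

Any sequence of translates $B(\cdot+\xi_m,t_m)$ with $t_m\to\infty$ therefore has a subsequence converging locally to a stationary solution of finite energy. This limit is a phase state or a front. If it is a front, it crosses each ridge line at most once, in the direction of increasing $z_j$.

An Ising front off the real axis would cross one of its two neighboring ridge lines in the wrong direction. By Section II, the possible limits are thus translates of

$$I:\ P_0\to P_n,\qquad \Gamma_j:\ P_{j-1}\to P_j,\qquad \Gamma_j^*:\ P_{1-j}\to P_{-j}\qquad(1\le j\le n).$$

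Given $t_m\to\infty$, choose sequences of points, at diverging mutual distances, at which $B$ stays away from the phase states. Each produces one of these fronts and uses a fixed amount of energy, so only finitely many can be chosen. Away from a maximal collection, $B$ is uniformly close to the phase states. Consecutive fronts therefore match, and they form a chain from $P_0$ to $P_n$.

The list allows only three chains: $I$ alone, $\Gamma_1,\dots,\Gamma_n$, and the mirror image of the latter. These three families are a positive distance apart in the supremum norm. By continuity in $t$, the solution approaches just one of them.

In the last two cases the convergence also holds in $H^1$. Indeed, the difference $v=B-\mathcal B$ satisfies

$$v_{xx}-D^2W(\mathcal B)v=O(|v|^2)+g,\qquad \|g\|\to0 .$$

The Hessian is uniformly positive outside intervals of fixed length around the fronts, and $v\to0$ uniformly. Multiplying by $v$ and integrating gives $\|v\|_{H^1}\to0$.

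It remains to exclude a return to $I$ in the cases stated in (B). If $E(B_0)<E(I)$, Fatou's lemma excludes it. Suppose instead that $b\ge0$ and $b\not\equiv0$ initially, so that $b>0$ afterwards, and that $B$ approaches the translates of $I$. The zero $\xi(t)$ of $a$ is then eventually unique and simple, and $\dot\xi=-a_t/a_x\to0$. Using $b_t=b_{xx}-(W_b/b)b$ and $|\varphi'|\le C\varphi$, we find

$$\frac{d}{dt}\int b\,\varphi(x-\xi)\,dx\ge(\sigma-o(1))\int b\,\varphi(x-\xi)\,dx .$$

This contradicts $b\to0$. The case $b\le0$ is symmetric, and (B) is proved.

### B. Nongradient system

For small $\epsilon$ the phase states persist. The linearization at $I$ is invertible on odd functions, so $I$ continues to an odd stationary front $I^\epsilon$. By Section II A and perturbation of the spectrum, $I^\epsilon$ has exactly one unstable eigenvalue.

Since the kernel at $\Gamma$ is simple, $\Gamma$ continues to a traveling front $\Gamma^\epsilon$ with velocity

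$$c=-\epsilon\,\frac{\langle\Gamma',\,i\alpha\Gamma''+H(\Gamma)\rangle}{\|\Gamma'\|^2}+O(\epsilon^2).$$

For pure detuning, $\alpha=0$ and $H=i\nu B$, the numerator is $\nu\int r^2d\theta\ne0$, so the front does move. All its rotated copies have the same velocity. We now use them to form the chain (3).

**Lemma 3.** *There are $\epsilon_0,\ell_0,d_0>0$ with the following property. If $|\epsilon|<\epsilon_0$, every solution starting within $H^1$ distance $d_0$ of a chain whose gaps exceed $\ell_0$ decomposes. Moreover $\dot x_j=c+O(1/t)$, and the gaps are of order $\ln t$.*

*Proof.* We use the standard reduction for weakly interacting fronts [9,12], with estimates uniform in $\epsilon$. In the frame moving with velocity $c$, write Eqn. (1) as $B_t=\mathcal F(B)$. Put $\ell=\min_j\ell_j$ and $s=e^{-\kappa\ell}$.

Let $\Psi_j$ be the adjoint null vector of $\mathcal F'(\Gamma_j)$, normalized by $\langle\Psi_j,\Gamma_j'\rangle=1$. At $\epsilon=0$ it is $\Gamma_j'/\|\Gamma'\|^2$. The slow spatial exponents $\pm\kappa$ at a phase state are simple, and they continue to real exponents $\kappa_L$ and $-\kappa_R$. Expansions of the form (13) therefore persist for $\Gamma_j$ and $\Psi_j$, with coefficients continuous in $\epsilon$. All tails are $O(e^{-0.9\kappa|x-x_j|})$.

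Fix the positions by writing $B=\mathcal B+v$ with $\langle\Psi_j,v\rangle=0$. Then

$$v_t=\mathcal F'(\mathcal B)v+\rho+O(|v|^2)+\sum_j\dot x_j\Gamma_j',\qquad \rho=\mathcal F(\mathcal B).\tag{14}$$

The functions $\rho$ and $\mathcal F'(\mathcal B)^\dagger\Psi_j$ are bounded by products of tails of different fronts. They are therefore $O(s^{0.85})$ in $L^2$ and $L^\infty$. The overlaps $\langle\Psi_j,\Gamma_i'\rangle$ with $i\ne j$ obey the same bound.

The spectral gap of Section II D and a slowly varying partition of unity give $\langle\mathcal F'(\mathcal B)v,v\rangle\le-c_1\|v\|_{H^1}^2$ for large $\ell$ and small $\epsilon$. Project (14) on $\Psi_j$, and test it against $v$ and $-v_{xx}$. For $Y=K\|v\|^2+\|v_x\|^2$, with $K$ a large constant, this gives

$$\dot x_j=-\langle\Psi_j,\rho\rangle+O(Y+s^{1.7}),\qquad \dot Y\le-c_2Y+Cs^{1.7},\tag{15}$$

as long as $Y$ and $s$ are small.

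To evaluate $\langle\Psi_j,\rho\rangle$, consider the interval around $x_j$ bounded by the midpoints of the adjacent gaps. On it write $\mathcal B=\Gamma_j+\tau$, so that $\rho=\mathcal F'(\Gamma_j)\tau+O(|\tau|^2)$. The quadratic term and the exterior of the interval contribute $O(s^{1.3})$. The linear term integrates to the boundary values of

$$\Psi_j\cdot D\tau'-\Psi_j'\cdot D\tau+c\,\Psi_j\cdot\tau,\qquad D=1+i\epsilon\alpha .$$

At the right midpoint, $\Psi_j\propto e^{-\kappa_L(x-x_j)}$ and $\tau\propto e^{\kappa_L(x-x_{j+1})}$ to leading order. For $\epsilon=0$ their coefficients are parallel, with lengths $\kappa A/\|\Gamma'\|^2$ and $A$. The left midpoint is treated in the same way. Hence

$$\dot x_j=F_R(\ell_{j-1})-F_L(\ell_j)+O(Y+s^{1+\eta}),\qquad F_{L,R}(\ell)=A_{L,R}\,e^{-\kappa_{L,R}\ell}.\tag{16}$$

Terms referring to nonexistent gaps are omitted. Both $A_L$ and $A_R$ tend to $2\kappa^2A^2/\|\Gamma'\|^2>0$ as $\epsilon\to0$.

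We may assume $\kappa_R\le\kappa_L$, since otherwise we number the gaps from the right. Then $F_L\le2F_R$ for small $\epsilon$. Define

$$m=\min_{1\le j\le n-1}(\ell_j-d_j),\qquad e^{-\kappa d_j}=1-3^{-j}.$$

At a minimizing index, Eqn. (16) gives

$$\dot\ell_j\ge F_R(m)\left[2\cdot3^{-j}-o(1)\right]-F_L(m)\left[2\cdot3^{-j-1}+o(1)\right]-C(Y+s^{1+\eta}),$$

where $o(1)$ refers to $\epsilon\to0$. For small $\epsilon$ and large $m$ it follows that $\dot m\ge c_3e^{-\kappa_Rm}-CY$ almost everywhere. By (15), the quantity $\tilde m=m-CY/c_2$ satisfies

$$\dot{\tilde m}\ge c_4e^{-\kappa_R\tilde m}.$$

So the gaps stay large, $Y$ stays small, and the estimates hold for all time. Integration gives $\ell\ge\kappa_R^{-1}\ln t-C$. Then $Y=o(1/t)$ by (15), and $\dot x_j=O(1/t)$ in the moving frame by (16). The last bound shows that the gaps are at most $O(\ln t)$. ∎

Over a finite time, $B-I^\epsilon\in H^1$ depends continuously on $\epsilon$ and on the initial data. A solution that decomposes for $\epsilon=0$ enters the open set of Lemma 3 in finite time. So do all nearby solutions for all small $\epsilon$, and they decompose too.

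The local strong unstable manifold of $I^\epsilon$ is one-dimensional and depends continuously on $\epsilon$ [13]. For $\epsilon=0$, a point on it other than $I$ has energy below $E(I)$, so it decomposes by (B). Fix such a point. The corresponding point for small $\epsilon$ decomposes as well, and so does the whole branch through it. By continuity of the flow, so do solutions starting close enough to any point of that branch.

Finally, the symmetry $B(x)\to-B(-x)$ fixes $I^\epsilon$, exchanges the two branches and reverses the velocity. This proves (C).

### C. Above the threshold

Let $\epsilon=0$ and $\gamma>\gamma_c$, so that $\kappa_r<\kappa_\theta$. Modify $W$ outside the disk $r\le\lambda'$ so that $W_r>0$ for $r>\lambda$ and $W\to\infty$ at infinity. Let $d$ be the distance defined by the line element $\sqrt{2W}\,|dB|$.

We use two results of Zuniga and Sternberg [6]. Any two phase states are joined by a curve of minimal length. If that curve meets no other phase state, it can be parametrized as a front of minimal energy, and this energy equals $d$.

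Every front now reaches its end states radially. To see this, let it tend to $P_0$ as $x\to+\infty$, and choose $\kappa_r<\kappa'<\kappa''<\kappa_\theta$. For large $x$,

$$(\lambda-r)''\le-w'(r)\le\kappa'^2(\lambda-r).$$

Comparison gives $\lambda-a\ge\lambda-r\ge c_5e^{-\kappa'x}$. On the other hand, (5) gives $|b|\le Ce^{-\kappa''x}$. Thus $b=o(\lambda-a)$.

Suppose a minimal curve passed through an intermediate phase state, which we may take to be $P_0$. Its two adjoining pieces would be fronts. They would cross the line $a=\lambda-\varrho$ at points a distance $o(\varrho)$ apart. The path between these points through $P_0$ has length at least $c_6\varrho^2$, while the straight segment has length $o(\varrho^2)$. This contradicts minimality.

All minimal curves are therefore single fronts, and all triangle inequalities between distinct phase states are strict. In particular,

$$d(P_0,P_n)<n\,d(P_0,P_1).$$

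A decomposing solution has energy at least $n\,d(P_0,P_1)$ at all times. Small perturbations of the minimal $\pi$-front have less energy, which proves (D).

## IV. Implications on pattern formation

The threshold is fixed by the uniform states alone. It can be located by comparing the rates at which a locked oscillation recovers its phase and its amplitude. Below it, a $\pi$-front between two domains opens into $n-1$ intermediate phase domains that grow without bound. For $n\ge3$ the scaled forcing is proportional to $\mu^{n-2}$, where $\mu$ is the distance from the Hopf bifurcation. The condition $\gamma<\gamma_c$ therefore holds sufficiently near onset.

For the pure power $f=r^{2n-2}$ and $\gamma>\gamma_c$ we have $h<k$, so $\mathcal H_\perp=\mathcal H_\parallel+(k-h)$ is positive. The Ising front then loses linear stability exactly at $\gamma_c=(n-1)/(2n-1)$.

If $f$ contains a lower power, (6) shows that the Ising front is still unstable at $\gamma_c$, and hence in an interval above it. In that interval the minimal $\pi$-front of (D) is a nonreal, Bloch-like bound state. This regime has no counterpart in the cubic 4:1 equation, and it shows that instability of the Ising front is not the same as complete decomposition.

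The distinction matters for the simulations of Ref. [3]. They used $f=r^2+r^4$ with $\gamma=0.9$ at 6:1, and $f=\frac12r^2+\frac12r^4+r^6$ with $\gamma=0.75$ at 8:1. Equation (2) gives $\gamma_c\approx0.65$ and $\gamma_c\approx0.69$, so both examples lie above the threshold. In the gradient equation at those parameters, a bound state has lower energy than $n$ free fronts. We have not determined the long-time fate of those particular solutions.

Our results concern one space dimension. The allowed size of $\epsilon$ in (C) depends on $n$, $f$, $\gamma$, $\alpha$ and $H$. Strongly nongradient systems and the stability of $2n$-phase spirals are not covered.
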